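\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{prf}[1][Proof]{\begin{trivlist}\item[\hskip\labelsep\emph{#1.}]}{\hfill$\Box$\end{trivlist}}
\newenvironment{rem}{\begin{trivlist}\item[\hskip\labelsep\emph{Remark.}]}{\hfill$\Diamond$\end{trivlist}}
\newcommand{\fin}{\hfill$\Diamond$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\epsilon}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\bb}{\mathsf{b}}

\title{An $H$-theorem for the incompressible fluid with evaporation,
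and relaxation and lock-in for the stochastic ranking process.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long time behavior of the stochastic ranking process and of its
hydrodynamic limit, an incompressible fluid mixture driven by evaporation.
The jump rate of an item is taken to be its popularity times a function of its
position. The popularities are bounded below and have finite mean, and the
function of position is an arbitrary positive Lipschitz function.
We find an entropy which decays exponentially along the fluid flow, at a rate at
least the infimum of the jump rates. Consequently a unique stationary state
attracts all solutions, and the $N$-particle system approaches it up to an error
$O(N^{-1/2})$, uniformly in time. If the last position is the least favorable
one, the process has a total variation cutoff at an explicit time.
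The product form cannot be dropped: three components with smooth, positive,
non-increasing rates can have two stationary states and exponentially slow mixing.
\end{abstract}

MSC2020: Primary 60K35; Secondary 35B40, 35F61, 60J27.

Keywords: stochastic ranking process, move-to-front rule, entropy,
convergence to equilibrium, cutoff, metastability.

\section{Introduction.}

Consider a list of $N$ items, say the books of an online store, in which an item
is moved to the top whenever it is sold. Item $i$ is sold at rate $w_i(y)$ when
its position, scaled to $[0,1)$, is $y$. This is the stochastic ranking process.
For large $N$ it behaves like a mixture of incompressible fluids which evaporate
from $[0,1]$ and are fed back at $y=0$. If component $\alpha$ has total volume
$r_\alpha$, of which $U_\alpha(y,t)$ lies in $[y,1)$, then
\begin{equation}\label{pde}
\begin{gathered}
\frac{\partial U_\alpha}{\partial t}
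+\sum_\beta V_\beta\,\frac{\partial U_\alpha}{\partial y}=-V_\alpha,\qquad
V_\alpha(y,t)=-\int_y^1w_\alpha(z)\frac{\partial U_\alpha}{\partial z}(z,t)\,dz,\\
U_\alpha(0,t)=r_\alpha,\qquad \sum_\alpha U_\alpha(y,t)=1-y .
\end{gathered}
\end{equation}

If the rates do not depend on $y$, the process is Tsetlin's move-to-front rule
\cite{Ts}. Different items are then sold independently, and the limit and its
relaxation are given by explicit formulas \cite{HH1,HH3,BF}, which have been
fitted to online rankings \cite{HH2}.

Hattori and Kusuoka \cite{HK} introduced the dependence on $y$ to model the extra
attention that a published ranking gives to its leading items, and proved the
hydrodynamic limit for bounded rates. Hattori solved \eqref{pde} for unbounded
rates with uniformly bounded derivatives, by means of a point process whose
intensity depends on its last arrival time \cite{H14}, and later proved the
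corresponding hydrodynamic limit \cite{H19}. These results concern a fixed time
interval. They leave open the basic question about the effect being modeled.
When rank feeds back on sales, does the ranking still settle to a state determined
by the items alone, or can an initial advantage be locked in?

The usual tools do not decide this. The chain is not reversible, and we know no
formula for its invariant law. In terms of the time elapsed since the last sale,
\eqref{pde} is a nonlinear renewal equation. For related equations from
neuroscience, Doeblin's argument gives convergence when the nonlinearity is weak
\cite{CY}, while a strong nonlinearity can produce oscillations \cite{PPS}.
The mixing time results of \cite{Fi,Jo,Ne} treat rates which depend on the item
alone or on the position alone.

In this paper we answer the question for rates of the form
\begin{equation}\label{product}
w_i(y)=a_i\,f(y),
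\end{equation}
where $a_i$ is the popularity of the item and $f$ is the attention paid to
position $y$. We show that lock-in never occurs, however strong the bias $f$ is,
and whether or not it is monotone. The reason is an $H$-theorem. With
$\rho_\alpha=-\partial U_\alpha/\partial y$, the functional
\begin{equation}\label{Hintro}
\int_0^1\sum_\alpha\frac{\rho_\alpha(y)}{a_\alpha}\,
\log\biggl(\frac{\rho_\alpha(y)/a_\alpha}{\sum_\beta\rho_\beta(y)/a_\beta}
\int_y^1f(z)\,dz\biggr)\,dy
\end{equation}
decreases along \eqref{pde}, and its excess over its minimum decays at least like
$e^{-\kappa t}$, where $\kappa$ is the infimum of the rates. As far as we know,
this functional has not been noticed before. The estimate needs no upper bound on
the popularities, and it is stable under perturbation of the flow. We can therefore
carry it over to the $N$-particle system, uniformly in time. It is precise enough
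to show that, for non-increasing $f$, the list forgets its initial order abruptly
at time $\kappa^{-1}\log N$.

In the opposite direction we show that lock-in does occur within the class of
rates of \cite{HK,H14}. It is enough to have three kinds of items, each of which
gains from a good position, but over a different range of positions.

The paper is organized as follows. The results are stated in \S\ref{s:results}.
In \S\ref{s:flow} we express the solutions through the point process of \cite{H14}.
The $H$-theorem is proved in \S\ref{s:entropy}, and its consequences for perturbed
flows in \S\ref{s:stab}. We treat the particle system in \S\ref{s:particle} and
\S\ref{s:cutoff}, and give the example of lock-in in \S\ref{s:lock}.
The stationary state is constructed in Appendix~\ref{s:app}.

\section{Main results.}\label{s:results}

We fix $0<a_0\le M<\infty$ and a Lipschitz function $f:[0,1]\to(0,\infty)$, with
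Lipschitz constant $C_f$, minimum $f_-$ and maximum $f_+$. By a choice of time
unit we assume $\int_0^1f(y)\,dy=1$. Put
\[
A=[a_0,\infty),\qquad F(y)=\int_y^1f(z)\,dz,\qquad \kappa=a_0f_- .
\]
The distribution of popularities is a probability measure $\lambda$ on $A$ with
\begin{equation}\label{mean}
\int_Aa\,\lambda(da)\le M .
\end{equation}
We also fix an arbitrary $\kappa'\in(0,\kappa)$. The letter $C$ denotes constants
which depend only on $a_0$, $M$, $f$ and $\kappa'$. For a finite signed measure
$\Delta$ on $A\times\R$ we put
\[
\|\Delta\|=\sup_{a\in A,\,x\in\R}\bigl|\Delta([a_0,a]\times(-\infty,x])\bigr| .
\]

A \emph{profile} is a measurable $\rho:A\times[0,1)\to[0,\infty)$ such that
$\int_A\rho(a,y)\lambda(da)=1$ and $\int_0^1\rho(a,y)\,dy=1$ almost everywhere.
We use the integrated form of \eqref{pde} given in \cite[Theorem~1]{H14}, and
label the characteristic curves by one parameter $s\ge-1$. Thus a \emph{solution}
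is a measurable family of profiles $\rho_t$, $t\ge0$, together with a continuous
function $Y(s,t)$, $-1\le s\le t$, which is non-increasing in $s$ and satisfies
$Y(s,0)=-s$, $Y(t,t)=0$ and $Y(-1,t)=1$, such that
$\mu_t=\rho_t(a,y)\lambda(da)\,dy$ obeys
\begin{equation}\label{motion}
\mu_t(da\times[Y(s,t),1))=\mu_{s^+}(da\times[Y(s,s^+),1))
-\int_{s^+}^t\int_{z\in[Y(s,v),1)}af(z)\,\mu_v(da\times dz)\,dv .
\end{equation}
Here $s^+=\max(s,0)$. Each initial profile has exactly one solution
(\S\ref{s:flow}). A profile is \emph{stationary} if its solution $\rho_t$ does
not depend on $t$.

We call $m:A\to(0,\infty)$ a \emph{weight} if $\log m$ is bounded and measurable
and $\int m\,d\lambda=1$. For a weight $m$ define an increasing bijection
$\sigma_m:[0,1)\to[0,\infty)$ and a function $\rho_m$ by
\begin{equation}\label{rhom}
\begin{gathered}
\Lambda_m(\tau)=\int_Am(a)e^{-a\tau}\lambda(da),\qquad
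\Lambda_m(\sigma_m(y))=F(y),\\
\rho_m(a,y)=\frac{a\,m(a)\,e^{-a\sigma_m(y)}}{-\Lambda_m'(\sigma_m(y))}\,.
\end{gathered}
\end{equation}
To a profile $\rho$ we associate
\[
n(y)=\int_A\frac{\rho(a,y)}a\,\lambda(da),\qquad
\theta(a,y)=\frac{\rho(a,y)}{a\,n(y)}\,,
\]
so that $\theta(\cdot,y)$ is a probability density with respect to $\lambda$.

\begin{thm}\label{t:fluid}
\begin{enumerate}
\item[(i)] There is a weight $m^*$, unique up to $\lambda$-null sets, for which
$\rho^*=\rho_{m^*}$ is a profile. This $\rho^*$ is the unique stationary profile.
\item[(ii)] Let $n^*$ and $\theta^*$ be associated with $\rho^*$, and put
\begin{equation}\label{E}
\cE(\rho)=\int_0^1n(y)\int_A\theta(a,y)\log\frac{\theta(a,y)}{\theta^*(a,y)}
\,\lambda(da)\,dy\in[0,\infty].
\end{equation}
Every solution satisfies, for $0\le t'\le t$,
\[
\cE(\rho_t)\le e^{-\kappa(t-t')}\cE(\rho_{t'}),\qquad
\int_0^1\!\!\int_A|\rho_t-\rho^*|\,d\lambda\,dy\le4\sqrt{M\,\cE(\rho_t)} .
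\]
\item[(iii)] Put $\mu^*_\lambda=\rho^*(a,y)\lambda(da)\,dy$. Every solution,
whether or not $\cE(\rho_0)$ is finite, satisfies
$\|\mu_t-\mu^*_\lambda\|^2\le Ce^{-\kappa't}$. \fin
\end{enumerate}
\end{thm}

\begin{rem}
In the stationary state an item of popularity $a$ is sold at average rate
$a\,m^*(a)$, and $f_-\le m^*\le f_+$; see \eqref{change}. Hence the position bias
does not change the exponent of a power law. The share of sales which comes from
the positions $[y,1)$, the `long tail', is
$\Lambda_{m^*}'(\sigma_{m^*}(y))/\Lambda_{m^*}'(0)$. For $f\equiv1$ we have
$m^*\equiv1$, and these are the formulas of the position independent case.
\end{rem}

We turn to the particle system. Let $a_1,\dots,a_N\in A$, possibly depending on
$N$, be such that $\lambda_N=\frac1N\sum_i\delta_{a_i}$ satisfies \eqref{mean}.
The positions $Y_1(t),\dots,Y_N(t)$ are a permutation of
$0,\frac1N,\dots,\frac{N-1}N$. At rate $a_if(Y_i)$ particle $i$ jumps to $0$, and
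each particle it overtakes is shifted by $\frac1N$. Put
$\mu^N_t=\frac1N\sum_i\delta_{(a_i,Y_i(t))}$. The chain is irreducible. We denote
its invariant law by $\pi_N$, and by $d_N(t)\in[0,1]$ the total variation distance
between its law at time $t$ and $\pi_N$, maximized over the initial orders.

\begin{thm}\label{t:particle}
For every $N$, every initial order and every $t\ge0$,
\[
\E\,\|\mu^N_t-\mu^*_{\lambda_N}\|^2\le C\Bigl(\frac1N+e^{-\kappa't}\Bigr).
\]
If $\lambda_N\to\lambda$ weakly, then $\mu^*_{\lambda_N}\to\mu^*_\lambda$ weakly.
In that case the empirical measure converges weakly in probability to
$\mu^*_\lambda$, both under $\pi_N$ and along any times $t_N\to\infty$. \fin
\end{thm}

\begin{thm}\label{t:cutoff}
Let $0<\eps<1$. Then $d_N((1+\eps)\kappa^{-1}\log N)\to0$ as $N\to\infty$.
If $\lambda_N\to\lambda$ weakly and $a_0$ belongs to the support of $\lambda$, then
\[
d_N\Bigl(\frac{(1-\eps)\log N}{a_0f(1)}\Bigr)\to1 .
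\]
If moreover $f(1)=f_-$, in particular if $f$ is non-increasing, the process
therefore has a cutoff at time $\kappa^{-1}\log N$. \fin
\end{thm}

\begin{rem}
The assumptions hold for the Zipf--Pareto law $a_i=a_0(N/i)^{1/b}$ with $b>1$.
We do not treat popularities which have infinite mean or accumulate at $0$.
When $f(1)>f_-$ we obtain the order $\log N$ of the mixing time, but not a cutoff.
\end{rem}

In the last theorem the product form is abandoned. Solutions and $d_N$ are defined
as above, with $A$ replaced by $\{1,2,3\}$ and $af(y)$ by $w_\alpha(y)$.

\begin{thm}\label{t:lock}
There are smooth non-increasing functions $w_1,w_2,w_3:[0,1]\to(0,1]$ such that,
for $(r_1,r_2,r_3)=(\frac27,\frac37,\frac27)$, the fluid has at least two
stationary profiles. The process with $r_\alpha N$ particles of rate $w_\alpha$
satisfies $\liminf d_N(e^{N/2000})\ge\frac12$ as $N\to\infty$ through the
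multiples of $7$. \fin
\end{thm}

\section{Last jump times and construction of solutions.}\label{s:flow}

A \emph{driving field} is a Borel function
$\varphi:\R\times[0,\infty)\to[f_-,f_+]$. Let $\cN$ be a Poisson random measure on
$(0,\infty)\times[0,\infty)$ with Lebesgue intensity. Given $t_0\ge0$ and
$(a,S(t_0))\in A\times(-\infty,t_0]$, let $S(t)$, $t\ge t_0$, stay constant except
that it is set to $t$ at every point $(t,\xi)$ of $\cN$ with
$\xi\le a\varphi(S(t-),t)$. This is the last arrival time of the point process of
\cite[\S3]{H14}. If $(a,S(t_0))$ has law $\nu$, we denote the law of $(a,S(t))$ by
$\nu\cT^\varphi_{t_0,t}$, and we extend this operator linearly to signed measures.
Two copies with the same $a$ and $\cN$ agree after the first point with
$\xi\le\kappa$. Hence, for probability measures with the same $a$-marginal,
\begin{equation}\label{doeblin}
\|\nu\cT^\varphi_{t_0,t}-\nu'\cT^\varphi_{t_0,t}\|\le e^{-\kappa(t-t_0)} .
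\end{equation}

The position of an item is the fraction of items sold more recently. Accordingly,
the \emph{flow} of a family $\nu_t$ of probability measures is
$Y(s,t)=\nu_t(A\times(s,\infty))$, and its \emph{ranking} $\mu_t$ is the image of
$\nu_t$ under $(a,s)\mapsto(a,Y(s,t))$.

For unbounded popularities the derivatives $af'$ need not be uniformly bounded,
as is assumed in \cite{H14}. The fixed point argument of that paper survives in
the following form.

\begin{lem}\label{l:picard}
Let $\nu$ be a probability measure on $A\times(-\infty,t_0]$ with $a$-marginal
$\lambda$. There is a unique $Y$ which is the flow of
$\nu\cT^{f(Y)}_{t_0,t}$, $t\ge t_0$. \fin
\end{lem}
\begin{prf}
For a Borel function $Y$ with values in $[0,1]$ which is non-increasing and
right-continuous in $s$, let $G(Y)$ be the flow of $\nu\cT^{f(Y)}_{t_0,t}$.
Construct the processes driven by $f(Y)$ and $f(Y')$ from the same initial point
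and the same $\cN$. As long as they agree, they separate at rate at most
$aC_f\sup_s|Y-Y'|(s,t)$. Therefore
\[
\sup_s|G(Y)-G(Y')|(s,t)\le MC_f\int_{t_0}^t\sup_s|Y-Y'|(s,v)\,dv .
\]
Picard iteration and Gronwall's inequality give the claim.
\end{prf}

We call $\nu_0$ \emph{regular} if it has $a$-marginal $\lambda$, has a density
$a\,k(a,s,0)$ with respect to $\lambda(da)\,ds$, and the density of its
$s$-marginal is positive on an interval $(s_0,0]$ and zero elsewhere, where
$-\infty\le s_0<0$. For any driving field, $\nu_t=\nu_0\cT^\varphi_{0,t}$ then has
density $a\,k(a,s,t)$ on $s_0<s\le t$, where
\begin{equation}\label{k}
\begin{aligned}
k(a,s,t)&=k(a,s,s^+)\exp\Bigl(-a\int_{s^+}^t\varphi(s,v)\,dv\Bigr),\\
k(a,t,t)&=\int_{s_0}^t\varphi(s,t)\,a\,k(a,s,t)\,ds\in[f_-,f_+],\qquad t>0 .
\end{aligned}
\end{equation}
Indeed, the density at $s>0$ is the mean jump rate at time $s$ times the
probability of no further jump. Put
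\[
L(s,t)=\int_Ak\,d\lambda,\qquad J(s,t)=\int_Aa\,k\,d\lambda=-\partial_sY(s,t)>0 .
\]
Then $Y(\cdot,t)$ is an absolutely continuous bijection of $(s_0,t]$ onto $[0,1)$.
The ranking $\mu_t$ has a density $\rho_t$ which is a profile, and at $y=Y(s,t)$,
\begin{equation}\label{lag}
\rho_t=\frac{ak}J,\qquad n=\frac LJ,\qquad \theta=\frac kL\,.
\end{equation}

Given a profile $\rho_0$, take $a\,k(a,s,0)=\rho_0(a,-s)$ for $-1<s\le0$, and take
$\varphi=f(Y)$ with $Y$ from Lemma~\ref{l:picard}. Integrating
$\partial_tk=-a\varphi k$ gives \eqref{motion}, so we obtain a solution.
Conversely, given a solution, define $\nu_t$ on $A\times[-1,t]$ by
$\nu_t(da\times[-1,s])=\mu_t(da\times[Y(s,t),1))$. Its flow is $Y$, its ranking is
$\mu_t$, and \eqref{motion} is the forward equation of the process driven by
$f(Y)$. For $a$ in a bounded set this equation has bounded rates, so that
$\nu_t=\nu_0\cT^{f(Y)}_{0,t}$. By Lemma~\ref{l:picard} the solution is unique.
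Note also that an increasing change of the initial labels $s\le0$ does not affect
$\mu_t$.

\begin{lem}\label{l:transfer}
Let $\nu$ and $\bar\nu$ be probability measures on $A\times\R$ with the same
$a$-marginal, and let the $s$-marginal of $\bar\nu$ have no atoms. Then their
rankings satisfy $\|\mu-\bar\mu\|\le2\|\nu-\bar\nu\|$. \fin
\end{lem}
\begin{prf}
Put $d=\|\nu-\bar\nu\|$, so that $|Y-\bar Y|\le d$, and let $I=[a_0,a]$. The set
$\{s:Y(s)>y\}$ is a half line contained in $\{\bar Y>y-d\}$, and the
$y$-marginal of $\bar\mu$ is uniform. Hence
\[
\mu(I\times(y,\infty))\le\bar\nu(I\times\{Y>y\})+d
\le\bar\mu(I\times(y-d,\infty))+d\le\bar\mu(I\times(y,\infty))+2d .
\]
The lower bound is proved in the same way.
\end{prf}

We finally describe the stationary solution. For a weight $m$, the substitution
$\tau=\sigma_m(y)$ gives $f(y)\,dy=-\Lambda_m'(\tau)\,d\tau$, and hence
\begin{equation}\label{change}
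f(y)\rho_m(a,y)\,dy=a\,m(a)e^{-a\tau}d\tau,\qquad
m(a)=\int_0^1f(y)\rho_m(a,y)\,dy .
\end{equation}
By Proposition~\ref{p:exist} in the appendix there is a weight $m^*$ for which
$\rho^*=\rho_{m^*}$ is a profile. We fix any such weight; uniqueness is proved in
\S\ref{s:stab}. By \eqref{change}, $f_-\le m^*\le f_+$. Define $H$ and $Y^*$ on
$[0,\infty)$ by
\[
H(0)=0,\qquad H'=f(Y^*),\qquad Y^*=\sigma_{m^*}^{-1}\circ H .
\]
With $y=Y^*(u)$, \eqref{change} becomes
\begin{equation}\label{age}
\rho^*(a,y)\,dy=a\,m^*(a)e^{-aH(u)}du .
\end{equation}
The right hand side is thus a probability measure in $u$, and its
$\lambda$-average has distribution function $Y^*$. Its density is proportional to
the survival function of the hazard rate $af(Y^*(u))$, so it is the invariant law
of the \emph{age} $u=t-S(t)$ in the renewal process with this hazard rate.
Let $\nu^*$ be the regular measure with $k(a,s,0)=m^*(a)e^{-aH(-s)}$, $s\le0$.
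It follows that the flow of Lemma~\ref{l:picard} started from $\nu^*$ is
$Y^*(t-s)$, and that $\rho^*$ is stationary.

\section{Entropy and its dissipation.}\label{s:entropy}

For $x,x'\ge0$ put $\Phi(x|x')=x\log(x/x')-x+x'\in[0,\infty]$. For a profile $\rho$
put $B(a,y)=\int_y^1f(z)\rho(a,z)\,dz$, so that $\int B\,d\lambda=F$, and define
\begin{equation}\label{HD}
\cH(\rho)=\int_0^1\!\!\int_A\frac\rho a\log(\theta F)\,d\lambda\,dy,\qquad
\cD(\rho)=\int_0^1f\int_Aa\,\Phi\Bigl(\frac\rho a\Bigm|\frac{nB}F\Bigr)d\lambda\,dy .
\end{equation}
The first functional is \eqref{Hintro}. Its $y$-integrand is at least the
integrable function $a_0^{-1}\log F$, so $\cH$ takes values in $(-\infty,\infty]$.

For a weight $m$, the function $\theta_m=m\,e^{-a\sigma_m}/F$ is for each $y$ a
probability density with respect to $\lambda$, and $\theta_{m^*}=\theta^*$. Put
\[
e_m(y)=n(y)\int_A\theta\log\frac\theta{\theta_m}\,d\lambda\ge0,\qquad
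\cE_m(\rho)=\int_0^1e_m(y)\,dy ,
\]
so that $\cE_{m^*}=\cE$. The two marginal conditions on $\rho$ give
\begin{equation}\label{EH}
\cE_m(\rho)=\cH(\rho)+\Psi(m),\qquad
\Psi(m)=\int_0^1\sigma_m\,dy-\int_A\frac{\log m}a\,d\lambda .
\end{equation}
Here $\Psi(m)$ is finite, because $0\le\sigma_m\le-a_0^{-1}\log F$. Since $\Psi(m)$
does not depend on $\rho$, and $\cE(\rho^*)=0$,
\begin{equation}\label{pyth}
\cE_m(\rho)=\cE(\rho)+\cE_m(\rho^*)\ge\cE(\rho).
\end{equation}

\begin{prp}\label{p:lsi}
Every profile satisfies $\cD(\rho)\ge\kappa\,\cE(\rho)$. \fin
\end{prp}
\begin{prf}
The function $m(a)=B(a,0)$ is a weight. We claim that
\begin{equation}\label{identity}
\int_0^1f\int_A\Phi\Bigl(\frac\rho a\Bigm|\frac{nB}F\Bigr)d\lambda\,dy
=\int_0^1f\,e_m\,dy .
\end{equation}
Both arguments of $\Phi$ have $\lambda$-integral $n$, so the inner integral on the
left is
\[
\int_A\frac\rho a\log\frac{\theta F}B\,d\lambda
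=e_m-\sigma_m+\int_A\frac\rho a\log\frac mB\,d\lambda .
\]
Since $f\rho=-\partial_yB$ and $f=-F'$, we have
\[
\int_0^1f\rho\log\frac mB\,dy=\int_0^m\log\frac mx\,dx=m,\qquad
\int_0^1f\sigma_m\,dy=\int_0^\infty\Lambda_m(\tau)\,d\tau=\int_A\frac ma\,d\lambda .
\]
The last two terms therefore cancel when integrated against $f\,dy$, and
\eqref{identity} follows. Using $a\ge a_0$, $f\ge f_-$ and \eqref{pyth}, we obtain
$\cD(\rho)\ge a_0\int_0^1f\,e_m\,dy\ge\kappa\,\cE_m(\rho)\ge\kappa\,\cE(\rho)$.
\end{prf}

The last step, which combines a pointwise bound on a non-negative integrand with a
minimizing property, follows the perturbation argument of Holley and
Stroock~\cite{HS}.

\begin{lem}\label{l:pinsker}
Every profile satisfies
$\|\rho-\rho^*\|_1:=\iint|\rho-\rho^*|\,d\lambda\,dy\le4\sqrt{M\cE(\rho)}$. \fin
\end{lem}
\begin{prf}
Fix $y$ and suppose that $n\le n^*$. We have
$|\rho-\rho^*|\le na|\theta-\theta^*|+(n^*-n)a\theta^*$, and
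\[
(n^*-n)\int a\theta^*d\lambda=1-n\int a\theta^*d\lambda
=n\int a(\theta-\theta^*)\,d\lambda .
\]
The case $n\ge n^*$ is symmetric. Thus, with $\underline n=\min(n,n^*)$, the
Schwarz inequality gives
\[
\|\rho-\rho^*\|_1\le2\iint\underline n\,a|\theta-\theta^*|
\le2\Bigl(\iint\underline n\,(\sqrt\theta-\sqrt{\theta^*})^2\Bigr)^{1/2}
\Bigl(2\iint\underline n\,a^2(\theta+\theta^*)\Bigr)^{1/2}.
\]
The first integral on the right is at most $\cE(\rho)$, since
$(\sqrt x-\sqrt{x'})^2\le\Phi(x|x')$. The second is at most
$\iint a(\rho+\rho^*)\le2M$.
\end{prf}

We now prove the $H$-theorem. For later use we allow the driving field to differ
from $f(Y)$. The error is controlled by an elementary inequality.

\begin{lem}\label{l:elem}
Let $0<\eps\le1$, $0\le\delta\le\eps/2$ and $p,q\in[1-\delta,1+\delta]$. Then, for
$x,x'\ge0$,
\[
p\,x\log\frac x{qx'}-x+qx'\ge(1-\eps)\Phi(x|x')-\frac{9\delta^2}\eps\,x .
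\]
\fin
\end{lem}
\begin{prf}
The cases $x=0$ and $x'=0$ are clear. By homogeneity let $x=1$ and $x'=z>0$. Put
$\hat p=p-1+\eps$ and $\hat q=q-1+\eps$, which are at least $\eps/2$. The left hand
side minus $(1-\eps)\Phi(1|z)$ equals $\hat qz-\hat p\log z-\eps-p\log q$, and this
is smallest at $z=\hat p/\hat q$. By $\log v\le v-1$, the minimum is at least
\[
2\hat p-\frac{\hat p^2}{\hat q}-\eps-p(q-1)
=-(p-1)(q-1)-\frac{(p-q)^2}{\hat q}\ge-\delta^2-\frac{8\delta^2}\eps\,.
\]
\end{prf}

For a driving field $\varphi$ and the flow $Y$ of $\nu_0\cT^\varphi_{0,t}$, define
the \emph{defect}
\[
\delta(t)=\sup_{s\le t}\Bigl|\frac{\varphi(s,t)}{f(Y(s,t))}-1\Bigr| .
\]
It vanishes for solutions.

\begin{prp}\label{p:H}
Let $\nu_0$ be regular, and let $\rho_t$ be the profile of
$\nu_0\cT^\varphi_{0,t}$. Suppose that $0<\eps<1$, that
$\cE(\rho_{t_1})<\infty$, and that $\delta(t)\le\delta\le\eps/2$ for
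$t_1<t<t_2$. Then
\[
\cE(\rho_{t_2})+(1-\eps)\int_{t_1}^{t_2}\cD(\rho_t)\,dt
\le\cE(\rho_{t_1})+\frac{9\delta^2}\eps\,(t_2-t_1).
\]
\fin
\end{prp}
\begin{prf}
By \eqref{EH} we may replace $\cE$ by $\cH$. We work in the variables $(s,t)$, and
write $f$, $F$ and $B$ for their values at $y=Y(s,t)$. Put $c=L/F$. We have
\[
B(a,s,t)=\int_{s_0}^sf\,a\,k\,ds',\qquad\text{and we put}\qquad
B^\varphi(a,s,t)=\int_{s_0}^s\varphi\,a\,k\,ds' .
\]
By \eqref{lag} and the homogeneity of $\Phi$,
\begin{gather*}
\cH(\rho_t)=\int_{s_0}^t\eta(s,t)\,ds,\qquad
\eta=\int_Ak\log\frac kc\,d\lambda=\int_Ak\log k\,d\lambda-L\log L+L\log F,\\
\cD(\rho_t)=\int_{s_0}^tf\int_Aa\,\Phi(k|cB)\,d\lambda\,ds .
\end{gather*}

For almost every $s$, the integral $\int k|\log k|\,d\lambda$ is finite at time
$\max(s,t_1)$. This follows from $\cE(\rho_{t_1})<\infty$ if $s\le t_1$, and from
\eqref{k} if $s>t_1$. Since $k$ decreases in $t$, the total variation in $t$ of
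$k\log k$ is $\lambda$-integrable. Also $L$ and $F$ are positive and Lipschitz in
$t$. Hence $\eta(s,\cdot)$ is absolutely continuous on $[\max(s,t_1),t_2]$. From
\[
\partial_tk=-a\varphi k,\qquad \partial_tL=-\varphi J,\qquad
\partial_tF=-f\,\partial_tY=-f\int_AaB^\varphi d\lambda
\]
we obtain
\[
\partial_t\eta=-\int_Aa\Bigl(\varphi\,k\log\frac kc+f\,c\,B^\varphi\Bigr)d\lambda .
\]
Apply Lemma~\ref{l:elem} with $x=k$, $x'=cB$, $p=\varphi/f$ and $q=B^\varphi/B$
(with $q=1$ where $B=0$). It gives, almost everywhere,
\begin{equation}\label{local}
\partial_t\eta\le-\int_A\varphi\,a\,k\log B^\varphi\,d\lambda
-\Bigl(1-\frac{9\delta^2}\eps\Bigr)fJ
-(1-\eps)f\int_Aa\,\Phi(k|cB)\,d\lambda .
\end{equation}

Put $m_t(a)=B^\varphi(a,t,t)$ and $\bar m_t=\int m_t\,d\lambda$. Since
$\varphi ak=\partial_sB^\varphi$ and $m_t\le f_+$, the first term on the right of
\eqref{local} is absolutely integrable in $(a,s,t)$, and its integral over
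$s_0<s<t$ is
\[
-\int_A\int_0^{m_t}\log x\,dx\,d\lambda=-\int_Am_t\log m_t\,d\lambda+\bar m_t .
\]
Next, $\int_{s_0}^tfJ\,ds=\int_0^1f\,dy=1$. Finally, at $s=t$ we have $k=m_t$ by
\eqref{k}, $L=\bar m_t$ and $F=1$, so that
\[
\eta(t,t)=\int_Am_t\log m_t\,d\lambda-\bar m_t\log\bar m_t .
\]
Integrate \eqref{local} over $\max(s,t_1)<t<t_2$, and then over $s_0<s<t_2$. The
left hand side becomes
$\cH(\rho_{t_2})-\cH(\rho_{t_1})-\int_{t_1}^{t_2}\eta(t,t)\,dt$. The terms
$\int m_t\log m_t\,d\lambda$ cancel, and we are left with
\[
\cH(\rho_{t_2})-\cH(\rho_{t_1})\le\int_{t_1}^{t_2}
\Bigl(-\Phi(\bar m_t|1)+\frac{9\delta^2}\eps-(1-\eps)\cD(\rho_t)\Bigr)dt .
\]
Since $\Phi\ge0$, the claim follows.
\end{prf}

\section{Perturbed flows and relaxation of the fluid.}\label{s:stab}

A general solution may have infinite entropy, and an empirical measure has no
profile at all. We compare each of them with a copy of the stationary state which
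is exposed to the same driving field. The next proposition controls this copy.

\begin{prp}\label{p:stab}
Let $\varphi$ be any driving field. Let $Y$, $\rho_t$ and $\delta(t)$ be the flow,
the profile and the defect of $\nu^*\cT^\varphi_{0,t}$, and put
$\delta_j=\sup_{j<t<j+1}\delta(t)$ for integers $j\ge0$. Then
\[
\cE(\rho_t)+\sup_{s\le t}|Y(s,t)-Y^*(t-s)|^2
\le C\sum_{0\le j\le t}e^{-\kappa'(t-j)}\delta_j^2,\qquad t\ge0 .
\]
\fin
\end{prp}
\begin{prf}
We first show that $\cE(\rho_t)\le C$. We have $k\le f_+$, so that, in the
notation of the previous proof,
\[
\eta\le L\log f_++L\log(F/L)\le L\log f_++F .
\]
Here $\int L\,ds=\int a^{-1}d\lambda\le a_0^{-1}$. All hazard rates, including
those which define $\nu^*$, are at least $\kappa$. Hence
$F\le f_+(1-Y(s,t))\le f_+e^{-\kappa(t-s)}$, and $\cH(\rho_t)\le C$. Also
$\Psi(m^*)\le C$, because $m^*\ge f_-$. The bound follows from \eqref{EH}.

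Put $\eps=1-\kappa'/\kappa$. For $j\le t\le j+1$ we claim that
\[
\cE(\rho_t)\le e^{-\kappa'(t-j)}\cE(\rho_j)+C\delta_j^2 .
\]
If $\delta_j>\eps/2$, this follows from $\cE(\rho_t)\le C$. Otherwise
Propositions~\ref{p:H} and~\ref{p:lsi} show that
$\cE(\rho_t)+\kappa'\int_j^t\cE(\rho_v)\,dv-9\delta_j^2t/\eps$ is non-increasing on
$[j,j+1]$, and the claim follows on integrating against $e^{\kappa't}$. Since
$\cE(\rho_0)=0$, iteration gives the stated bound for $\cE(\rho_t)$.

To estimate the flow, put $Z(y)=\int_y^1n^*(z)\,dz$ and $G=F\circ Z^{-1}$. The
quantity $1/n^*=\int a\theta^*d\lambda$ is the mean of $a$ under the measure
$m^*\lambda$ tilted by $e^{-a\sigma_{m^*}(y)}$. Such a tilt lowers the mean, so
$a_0\le1/n^*\le f_+M$. Therefore $Z^{-1}$ is Lipschitz, and $G'=f/n^*$ lies in
$[\kappa,C]$. Fix $s$, and for $t\ge s^+$ put
\[
\zeta(t)=\int_{-\infty}^sL(s',t)\,ds'
=\int_{Y(s,t)}^1\int_A\frac{\rho_t}a\,d\lambda\,dy,\qquad
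\zeta^*(t)=Z(Y^*(t-s)).
\]
Both take values in $[0,Z(0)]$, they agree at $t=s^+$, and
\begin{equation}\label{clock}
|\zeta(t)-Z(Y(s,t))|\le a_0^{-1}\|\rho_t-\rho^*\|_1 .
\end{equation}
The derivative $\zeta'(t)=-\int_{-\infty}^s\varphi J\,ds'$ differs from
$-F(Y(s,t))$ by at most $\delta(t)$. By \eqref{clock} and Lemma~\ref{l:pinsker},
\[
|\zeta'+G(\zeta)|\le C\bigl(\delta(t)+\cE(\rho_t)^{1/2}\bigr).
\]
The same computation for the stationary flow gives $(\zeta^*)'+G(\zeta^*)=0$.
Since $G'\ge\kappa$,
\[
|\zeta(t)-\zeta^*(t)|\le C\int_0^te^{-\kappa(t-v)}
\bigl(\delta(v)+\cE(\rho_v)^{1/2}\bigr)dv .
\]
Using \eqref{clock} again, and the Schwarz inequality, we arrive at
\[
|Y(s,t)-Y^*(t-s)|^2\le C\,\cE(\rho_t)
+C\int_0^te^{-\kappa(t-v)}\bigl(\delta(v)^2+\cE(\rho_v)\bigr)dv .
\]
Inserting the bound for $\cE$, and using $\kappa'<\kappa$, completes the proof.
\end{prf}

\begin{prf}[Proof of Theorem~\ref{t:fluid}]
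For (ii), apply Proposition~\ref{p:H} with $\delta=0$, let $\eps\to0$, and use
Proposition~\ref{p:lsi} and Lemma~\ref{l:pinsker}.

For (iii), represent the solution as $\nu_t=\nu_0\cT^\varphi_{0,t}$ with
$\varphi=f(Y)$, and put $\bar\nu_t=\nu^*\cT^\varphi_{0,t}$. By \eqref{doeblin},
$\|\nu_t-\bar\nu_t\|\le e^{-\kappa t}$, so the defect of $\bar\nu_t$ is at most
$Ce^{-\kappa t}$. By Proposition~\ref{p:stab} and Lemma~\ref{l:pinsker} its ranking
satisfies $\|\bar\mu_t-\mu^*_\lambda\|^2\le Ce^{-\kappa't}$. Now
Lemma~\ref{l:transfer} gives (iii).

We saw in \S\ref{s:flow} that $\rho_m$ is stationary whenever it is a profile. By
(iii) there is no stationary profile other than $\rho^*$, and by \eqref{change}
the profile determines the weight. This proves (i).
\end{prf}

\section{Uniform in time estimate for the particle system.}\label{s:particle}

In this section and the next, $\nu^*$, $m^*$, $H$ and $Y^*$ refer to
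$\lambda=\lambda_N$. Let $S_i(t)$ be the last jump time of particle $i$, with
$S_i(0)=-Y_i(0)$. Put $\nu^N_t=\frac1N\sum_i\delta_{(a_i,S_i(t))}$, and let $Y^N$ be
its flow. Then $Y_i(t)=Y^N(S_i(t),t)$, and the ranking of $\nu^N_t$ is $\mu^N_t$.
We construct the process from independent Poisson random measures $\cN_i$:
particle $i$ jumps at the points $(t,\xi)$ of $\cN_i$ with $\xi\le a_if(Y_i(t-))$.

We use the following standard bound. If $Z_1,\dots,Z_N$ are independent points of
$A\times\R$ with laws $P_1,\dots,P_N$, then
\begin{equation}\label{vc}
\E\,\Bigl\|\frac1N\sum_i(\delta_{Z_i}-P_i)\Bigr\|^2\le\frac{C}N
\end{equation}
with a universal constant. This is the maximal inequality for the
Vapnik--Chervonenkis class of quadrants; see \cite[Theorem~2.14.1]{VW}, whose
proof by symmetrization and chaining uses only independence.

For an integer $j\ge0$ let $\hat\nu^{\,j}_t$, $j\le t\le j+1$, be the evolution of
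Lemma~\ref{l:picard} started from $\nu^N_j$ at time $j$, and let $\hat Y^j$ be its
flow.

\begin{lem}\label{l:block}
$\E\,\|\nu^N_t-\hat\nu^{\,j}_t\|^2\le C/N$ for $j\le t\le j+1$. \fin
\end{lem}
\begin{prf}
Condition on the process up to time $j$. Let $\tilde S_i$ start from $S_i(j)$ and
be driven by $f(\hat Y^j)$ and $\cN_i$. These processes are independent, and their
empirical measure $\tilde\nu_t$ has mean $\hat\nu^{\,j}_t$. Let $D(t)$ be the
fraction of indices $i$ for which $S_i$ and $\tilde S_i$ have separated by time
$t$. Then
\[
X(t):=\|\nu^N_t-\hat\nu^{\,j}_t\|\le D(t)+\|\tilde\nu_t-\hat\nu^{\,j}_t\| .
\]
The counting process $ND(t)$ has intensity at most $NMC_fX(t-)$. Splitting it into
its compensator and a martingale, and using $X\le1$, we get
\[
\E D(t)^2\le2M^2C_f^2\int_j^t\E X(v)^2dv+\frac{2MC_f}N\,.
\]
The claim follows from \eqref{vc} and Gronwall's inequality.
\end{prf}

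The errors made in the unit intervals are propagated by a random driving field.
We therefore need an estimate which holds for all fields at once.

\begin{lem}\label{l:prop}
Suppose that $\varphi(\cdot,v)$ has total variation at most $C_f$ for every $v$.
If $\Delta$ is a finite signed measure on $A\times(-\infty,t_0]$ whose
$a$-marginal is zero, then
$\|\Delta\cT^\varphi_{t_0,t}\|\le Ce^{-\kappa(t-t_0)/2}\|\Delta\|$. \fin
\end{lem}
\begin{prf}
The process $S$ can be generated by proposing jumps at rate $2af_+$, and accepting
a proposal at time $v$ with probability $\varphi(S,v)/(2f_+)$. A proposal acts on
test functions by
\[
K_vg(s)=g(v)+\Bigl(1-\frac{\varphi(s,v)}{2f_+}\Bigr)(g(s)-g(v)),
\]
which does not involve $a$. With $\beta=1-f_-/(2f_+)\in[\frac12,1)$, the
oscillation and the pointwise total variation satisfy
\[
\operatorname{osc}K_vg\le\beta\operatorname{osc}g,\qquad
\operatorname{var}K_vg\le\beta\operatorname{var}g+C_f\operatorname{osc}g .
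\]
Let $g$ be the indicator function of $(-\infty,x]$. Conditioning on the number
$\ell$ of proposals,
\[
\E[\,g(S(t))\mid a,\,S(t_0)=s\,]=\sum_{\ell\ge0}p_\ell(a)\,g_\ell(s).
\]
Here $p_\ell(a)$ are the Poisson probabilities with mean $2af_+(t-t_0)$, and
$g_\ell$ is the average of $K_{v_1}\cdots K_{v_\ell}g$ over
$t_0<v_1<\dots<v_\ell<t$. Thus $\operatorname{var}g_\ell\le C(1+\ell)\beta^\ell$.

For an interval $I\subset A$, the measure $\Delta(I\times ds)$ has total mass zero,
and its value on any half line is at most $2\|\Delta\|$ in absolute value. Hence
$|\int_{I\times\R}g_\ell\,d\Delta|\le2\|\Delta\|\operatorname{var}g_\ell$. The
superlevel sets of $a\mapsto p_\ell(a)\mathbf 1_{a\le a'}$ are intervals.
Integrating over the level, we obtain
\[
\|\Delta\cT^\varphi_{t_0,t}\|\le C\|\Delta\|\sum_{\ell\ge0}(1+\ell)\beta^\ell
\sup_{a\in A}p_\ell(a).
\]
With $z=(1+\beta)/2$ we have
$p_\ell(a)\le z^{-\ell}e^{-(1-z)2af_+(t-t_0)}\le z^{-\ell}e^{-\kappa(t-t_0)/2}$.
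Since $\beta<z$, the claim follows.
\end{prf}

\begin{prf}[Proof of Theorem~\ref{t:particle}]
Define a random driving field by $\varphi(s,t)=f(\hat Y^j(s,t))$ for $j\le t<j+1$.
It satisfies the assumption of Lemma~\ref{l:prop}, because flows are monotone in
$s$. For each realization of $\varphi$ put $\bar\nu_t=\nu^*\cT^\varphi_{0,t}$. Put
$\Delta_0=\nu^N_0-\nu^*$, and $\Delta_j=\nu^N_j-\hat\nu^{\,j-1}_j$ for $j\ge1$.
Since $\hat\nu^{\,j}_t=\nu^N_j\cT^\varphi_{j,t}$, a telescoping sum gives
\[
\hat\nu^{\,l}_t-\bar\nu_t=\sum_{j=0}^l\Delta_j\cT^\varphi_{j,t},\qquad
l\le t\le l+1 .
\]
By Lemmas~\ref{l:prop} and~\ref{l:block}, $\|\Delta_0\|\le1$, and Minkowski's
inequality,
\begin{equation}\label{shadow}
\E\sup_{l\le t\le l+1}\|\hat\nu^{\,l}_t-\bar\nu_t\|^2
\le C\Bigl(\frac1N+e^{-\kappa l}\Bigr).
\end{equation}
The defect of $\bar\nu_t$ is at most $C\|\hat\nu^{\,l}_t-\bar\nu_t\|$, so
$\E\delta_l^2$ obeys the same bound. Applying Proposition~\ref{p:stab} to each
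realization, we find that the profile and the flow of $\bar\nu_t$ satisfy
\[
\E\,\cE(\bar\rho_t)+\E\sup_{s\le t}|\bar Y(s,t)-Y^*(t-s)|^2
\le C\Bigl(\frac1N+e^{-\kappa't}\Bigr).
\]
By \eqref{shadow} and Lemma~\ref{l:block}, $\E\|\nu^N_t-\bar\nu_t\|^2$ has this
bound as well. Lemmas~\ref{l:transfer} and~\ref{l:pinsker} now give the estimate
of the theorem. We record that we have also proved
\begin{equation}\label{flowN}
\E\sup_{s\le t}|Y^N(s,t)-Y^*(t-s)|^2\le C\Bigl(\frac1N+e^{-\kappa't}\Bigr).
\end{equation}
Letting $t\to\infty$ gives the bound $C/N$ under $\pi_N$. The convergence
$\mu^*_{\lambda_N}\to\mu^*_\lambda$ is Proposition~\ref{p:cont} in the appendix.
\end{prf}

\section{Cutoff.}\label{s:cutoff}

We compare the law of the whole system with a product measure, in the spirit of
Yau's relative entropy method \cite{Ya}; see \cite{GJMM} for an earlier use of that
method to prove cutoff. Here the relative entropy is only shown to become bounded,
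so a further argument is needed at the end.

The ages $u_i=t-S_i(t)$ form a Markov process $X(t)$ on $[0,\infty)^N$, which
determines the order of the particles. Let $\sQ_t$ be its semigroup. In the state
$x=(u_1,\dots,u_N)$, the age $u_i$ is reset to $0$ at rate
$R_i=a_if(\frac1N\#\{j:u_j<u_i\})$. Let $\sP_t$ be the semigroup of independent
ages with the rates $R^*_i=a_if(Y^*(u_i))$. The product $\Pi$ of the laws
\eqref{age} with $a=a_1,\dots,a_N$ is invariant for $\sP_t$. Put
\[
\cV(x)=N\sup_{u\ge0}\Bigl|\frac1N\#\{j:u_j<u\}-Y^*(u)\Bigr|^2 .
\]
By \eqref{vc}, $\int\cV\,d\Pi\le C$. Since $\Phi(R|R')\le(R-R')^2/R'$,
$R_i\ge a_if_-$ and $R^*_i-\kappa'\ge a_if_-(1-\kappa'/\kappa)$, condition
\eqref{mean} gives
\begin{equation}\label{cost}
\sum_i\Phi(R_i-\kappa'\,|\,R_i^*-\kappa')+\sum_i\Phi(R^*_i|R_i)\le C\,\cV .
\end{equation}

We write $\Ent(\cdot|\cdot)$ for relative entropy. Girsanov's formula for point
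processes \cite{Ja} has the following consequence. If two multivariate point
processes on $[0,T]$ have predictable intensities $R_i$ and $R_i'$, bounded above
and away from zero, then the relative entropy of the first law with respect to the
second is the expectation of $\int_0^T\sum_i\Phi(R_i|R_i')\,dt$ under the first.
We also use that, for $K>1$,
\begin{equation}\label{trunc}
\text{the measure $(\qq-K\pp)^+$ has mass at most }\
\frac{\Ent(\qq|\pp)+1}{\log K}\,,
\end{equation}
which is Markov's inequality for $\log^+(d\qq/d\pp)$ under $\qq$.

\begin{lem}\label{l:yau}
For a probability measure $\qq$ and a product probability measure $\pp$ on
$[0,\infty)^N$,
\begin{align*}
\Ent(\qq\sQ_1|\pp\sP_1)&\le e^{-\kappa'}\Ent(\qq|\pp)
+C\int_0^1\!\!\int\cV\,d(\qq\sQ_t)\,dt,\\
\Ent(\qq\sP_1|\pp\sP_1)&\le e^{-\kappa'}\Ent(\qq|\pp).
\end{align*}
\fin
\end{lem}
\begin{prf}
In both dynamics, generate part of the resets by independent Poisson clocks of rate
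$\kappa'$, and the rest at the rates $R_i-\kappa'$ and $R^*_i-\kappa'$
respectively. Let $\omega$ denote the clocks on $[0,1]$, and let $I=I(\omega)$ be
the set of particles whose clock does not ring. Let $Q^{x,\omega}$ and
$P^{x,\omega}$ be the laws of $X(1)$ in the two dynamics, given $\omega$ and
$X(0)=x$. By independence, $P^{x,\omega}$ depends on $x$ only through
$x_I=(u_i)_{i\in I}$. Apply the chain rule to the two laws of $(\omega,x_I,X(1))$,
and then use the convexity of relative entropy. This gives
\[
\Ent(\qq\sQ_1|\pp\sP_1)\le\E\,\Ent(\qq_I|\pp_I)
+\E\int\Ent(Q^{x,\omega}|P^{x,\omega})\,\qq(dx),
\]
where $\E$ averages over $\omega$, and $\qq_I$, $\pp_I$ are the marginals. The last
term has the required bound, by Girsanov's formula and \eqref{cost}.

Write $\Ent(\qq|\pp)=\sum_ih_i$, where $h_i$ is the mean relative entropy, with
respect to $\pp_i$, of the $\qq$-law of $u_i$ given $u_1,\dots,u_{i-1}$. By
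convexity, conditioning on fewer coordinates does not increase this quantity, so
$\Ent(\qq_I|\pp_I)\le\sum_{i\in I}h_i$, as in the usual proof of Shearer's
inequality. Each $i$ lies in $I$ with probability $e^{-\kappa'}$. This proves the
first claim. The second is proved in the same way, the last term being zero.
\end{prf}

\begin{prf}[Proof of the upper bound in Theorem~\ref{t:cutoff}]
Choose $\kappa''<\kappa'<\kappa$ with $1/\kappa''<(1+\eps)/\kappa$, and put
$j_0=\lceil(\log N)/\kappa''\rceil$. For the initial ages $x$ of a given initial
order, put $\qq_j=\delta_x\sQ_j$ and $\pp_j=\delta_x\sP_j$. The latter is a product
measure. By \eqref{flowN} and Lemma~\ref{l:yau},
\[
\Ent(\qq_{j+1}|\pp_{j+1})\le e^{-\kappa'}\Ent(\qq_j|\pp_j)+C(1+Ne^{-\kappa'j}).
\]
Hence $\Ent(\qq_j|\pp_j)\le C(1+jNe^{-\kappa'j})$, which is bounded uniformly in
$N$, $x$ and $j\ge j_0$. By the coupling used for \eqref{doeblin}, the total
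variation distance between $\pp_j$ and $\Pi$ is at most $Ne^{-\kappa j_0}\to0$.
Fix $\eta\in(0,1)$. Since
$(\qq_j-K\Pi)^+\le(\qq_j-K\pp_j)^++K(\pp_j-\Pi)^+$, \eqref{trunc} provides $K_1$
such that, for all large $N$, all initial orders and all $j\ge j_0$,
\begin{equation}\label{warm}
(\qq_j-K_1\Pi)^+\ \text{ has mass at most }\ \eta/2 .
\end{equation}
Neither $K_1$ nor the constants $K_2$, $K_3$, $T$ below depend on $N$.

Put $K_2=2K_1/\eta$, and let $\bb\le K_2\Pi$ be a probability measure. By
Lemma~\ref{l:yau}, $\Ent(\bb\sP_T|\Pi)\le e^{-\kappa'T}\log K_2$ for integers $T$.
By Pinsker's inequality we can fix $T$ so that $\bb\sP_T$ is within $\frac18$ of
$\Pi$ in total variation. Since $\bb\sP_t\le K_2\Pi$ for all $t$, Girsanov's
formula and \eqref{cost} give $\Ent(\bb\sP_T|\bb\sQ_T)\le CK_2T$. By \eqref{trunc}
there is $K_3$ such that $(\bb\sP_T-K_3\bb\sQ_T)^+$ has mass at most $\frac18$.
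Thus $(\Pi-K_3\bb\sQ_T)^+$ has mass at most $\frac14$. For any two probability
measures $\bb,\bb'\le K_2\Pi$ it follows that
\begin{equation}\label{overlap}
\bb\sQ_T\wedge\bb'\sQ_T\ \text{ has mass at least }\ \frac1{2K_3}\,.
\end{equation}

Now let $\qq_j$ and $\qq'_j$ come from two initial orders, and let $D_j$ be their
total variation distance. Suppose that $j\ge j_0$ and $D_j\ge\eta$. By
\eqref{warm}, the measure $(\qq_j-\qq'_j)^+\wedge K_1\Pi$ has mass at least
$\eta/2$. Normalizing it, we obtain a probability measure $\bb\le K_2\Pi$ with
$\frac\eta2\bb\le(\qq_j-\qq_j')^+$. In the same way we obtain $\bb'\le K_2\Pi$ with
$\frac\eta2\bb'\le(\qq'_j-\qq_j)^+$. By \eqref{overlap},
\[
D_{j+T}\le D_j-\frac\eta{4K_3}\,.
\]
Therefore $D_j<\eta$ at $j=j_0+T\lceil4K_3/\eta\rceil$. Averaging the second
initial order over $\pi_N$ gives $d_N(j)\le\eta$ at this time, which for large $N$
is less than $(1+\eps)\kappa^{-1}\log N$. Since $\eta$ is arbitrary and $d_N$ is
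non-increasing, the upper bound follows.
\end{prf}

\begin{prf}[Proof of the lower bound in Theorem~\ref{t:cutoff}]
This is a coupon collector argument. Put $t=(1-\eps)(\log N)/(a_0f(1))$. Choose
$\eta>0$ and $t_1$ so that
\[
(1-\eps)(a_0+\eta)(f(1)+C_f\eta)\le\bigl(1-\tfrac\eps2\bigr)a_0f(1),\qquad
e^{-\kappa t_1}<\eta .
\]
The particles which have not yet jumped occupy the last places, in their initial
order. A particle $i$ which has not jumped by time $t_1$ has no point of $\cN_i$ in
$[0,t_1]\times[0,\kappa]$. So, with probability tending to $1$, there are at most
$\eta N$ such particles. On this event their positions after time $t_1$ are at
least $1-\eta$ until they jump. Consequently a particle has not jumped by time $t$
if $\cN_i$ has no point in
\[
\bigl([0,t_1]\times[0,a_if_+]\bigr)\cup
\bigl([t_1,t]\times[0,a_i(f(1)+C_f\eta)]\bigr).
\]
These last events are independent. If $a_i\le a_0+\eta$, the probability is at
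least a constant times $N^{-1+\eps/2}$, and a positive fraction of the particles
have $a_i\le a_0+\eta$. Hence, for each fixed $\ell$, the last $\ell$ particles at
time $t$ are in their initial relative order with probability tending to $1$,
uniformly in the initial order. The $\pi_N$-probability of the same event, averaged
over all initial orders, is $1/\ell!$. Thus $\liminf d_N(t)\ge1-1/\ell!$ for every
$\ell$.
\end{prf}

\section{Lock-in for rates which are not of product form.}\label{s:lock}

In this section we prove Theorem~\ref{t:lock}. Each type sells quickly above a
threshold position and very slowly below it. If its items drift slowly enough
towards the threshold, they are almost always sold before they reach it, and we
call the type \emph{active}. Otherwise they accumulate below the threshold, and we
call the type \emph{dormant}. Active types speed up the drift of the others. We
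choose the thresholds so that types $1$ and $3$ together keep type $2$ dormant,
while type $2$ alone keeps types $1$ and $3$ dormant.

Let $K$ be large, and put
\[
(b_1,b_2,b_3)=(1,1,K^{-2}),\qquad (T_1,T_2,T_3)=(K,K^3,e^{2K}),\qquad
c_\alpha=b_\alpha e^{-3b_\alpha T_\alpha/2}.
\]
Let $w_\alpha$ be smooth and non-increasing, with
\[
w_\alpha(y)=b_\alpha\ \text{ for }y\le\frac{\alpha+1}7+\frac1{21},\qquad
w_\alpha(y)=c_\alpha\ \text{ for }y\ge\frac{\alpha+2}7-\frac1{21}.
\]
As $K\to\infty$ we have $b_\alpha T_\alpha\to\infty$, and
\begin{equation}\label{scales}
\frac1{b_1}=\frac1{b_2}\ll T_1\ll\frac1{b_3}\ll T_2\ll\frac1{c_1}\ll T_3
\ll\min\Bigl(\frac1{c_2},\frac1{c_3}\Bigr),
\end{equation}
where $\ll$ means that the ratio tends to $0$. The following table defines two
\emph{phases}. Each phase specifies the active types, an interval $I_\alpha$ of
ages for each type, and three numbers $y_\alpha$.
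\[
\begin{array}{c|c|ccc|c}
\text{phase}&\text{active types}&I_1&I_2&I_3&(y_1,y_2,y_3)\\ \hline
\mathrm{I}&1,\,3&[0,T_1)&(2T_3,\infty)&(2T_1,T_2)&(2/7,\,4/7,\,4/7)\\
\mathrm{II}&2&(2T_2,T_3)&[0,T_1)&(2T_3,\infty)&(3/7,\,3/7,\,5/7)
\end{array}
\]
Note that $y_\alpha$ is the sum of those $r_\beta$ for which $I_\beta$ lies to the
left of $[T_\alpha,2T_\alpha]$. We fix one of the phases.

Let $h_{\alpha,T}(u)$ be equal to $b_\alpha$ for $u\le T$ and to $c_\alpha$ for
$u>T$. Define non-increasing hazard rates $h^-_\alpha\le h^+_\alpha$ by
\[
(h^-_\alpha,h^+_\alpha)=(h_{\alpha,2T_\alpha},\,b_\alpha)\ \text{ if $\alpha$ is active},
\qquad
(h^-_\alpha,h^+_\alpha)=(c_\alpha,\,h_{\alpha,T_\alpha})\ \text{ otherwise}.
\]
We call a non-decreasing function $Y:[0,\infty)\to[0,1]$ \emph{compatible} if
$|Y-y_\alpha|\le\frac1{30}$ on $[T_\alpha,2T_\alpha]$ for $\alpha=1,2,3$. In the
table, $y_\alpha=(\alpha+1)/7$ if $\alpha$ is active, and $y_\alpha=(\alpha+2)/7$
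otherwise. Since $\frac1{30}<\frac1{21}$, every compatible $Y$ satisfies
\begin{equation}\label{hazards}
h^-_\alpha(u)\le w_\alpha(Y(u))\le h^+_\alpha(u),\qquad u\ge0 .
\end{equation}
We call a joint distribution of type and age \emph{good} if its type marginal is
$(r_1,r_2,r_3)$ and it gives mass at least $\frac{29}{30}$ to
$\{(\alpha,u):u\in I_\alpha\}$. For a good distribution, the position function
$Y(u)$, which is the mass of the ages less than $u$, is compatible. Looking at
$Y(T_2)$, we see that the mass of type $2$ in the upper half $y<\frac12$ of the
list is then
\begin{equation}\label{distinguish}
\text{at most }\tfrac1{30}\ \text{ in phase I},\qquad
\text{at least }\tfrac37-\tfrac1{30}\ \text{ in phase II}.
\end{equation}

Extend the Poisson random measure $\cN$ to all real times. For a hazard rate $h$
with values in $[c_\alpha,b_\alpha]$, let $U^h$ be the age process which is reset
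at the points $(t,\xi)$ with $\xi\le h(U^h(t-))$. It is well defined and
stationary, because every point with $\xi\le c_\alpha$ resets it. The density of
$U^h(t)$ is proportional to $\exp(-\int_0^uh)$.

\begin{lem}\label{l:sandwich}
\begin{enumerate}
\item[(i)] For large $K$, in either phase and for each $\alpha$, both
$U^{h^+_\alpha}(t)$ and $U^{h^-_\alpha}(t)$ lie in $I_\alpha$ with probability at
least $\frac{59}{60}$.
\item[(ii)] Suppose that an age process $U$ is reset at a point $(t,\xi)$ of $\cN$
if and only if $\xi\le w$, where $h^-_\alpha(U(t-))\le w\le h^+_\alpha(U(t-))$.
If $U^{h^+_\alpha}\le U\le U^{h^-_\alpha}$ holds at time $t-$, it holds at time $t$.
\fin
\end{enumerate}
\end{lem}
\begin{prf}
For $h=h_{\alpha,T}$, the probabilities of $[0,T]$ and $(T,\infty)$ are in the
ratio
\[
\bigl(1-e^{-b_\alpha T}\bigr):e^{b_\alpha(3T_\alpha/2-T)} .
\]
Also $c_\alpha T_\alpha\to0$ as $K\to\infty$. Hence, for $h=h^\pm_\alpha$, the law
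of $b_\alpha U^h(t)$ if $\alpha$ is active, and that of $c_\alpha U^h(t)$
otherwise, converges to the standard exponential law. Now (i) follows from
\eqref{scales}.

Since the $h^\pm_\alpha$ are non-increasing, the assumptions of (ii) give
$h^-_\alpha(U^{h^-_\alpha}(t-))\le w\le h^+_\alpha(U^{h^+_\alpha}(t-))$. So a reset
of one of the three processes forces a reset of the smaller ones.
\end{prf}

\begin{prf}[Proof of Theorem~\ref{t:lock}]
Fix $K$ as in Lemma~\ref{l:sandwich}, and put $c=\min_\alpha c_\alpha$. Let
$\mathcal Y$ be the set of compatible functions $Y$ which are $1$-Lipschitz and
satisfy $Y(0)=0$ and $Y(u)\ge1-e^{-cu}$. It is convex, and compact in the supremum
norm. Suppose that $h^-_\alpha\le h_\alpha\le h^+_\alpha$ for each $\alpha$. By
Lemma~\ref{l:sandwich}(ii), applied from the last point with $\xi\le c_\alpha$
onward, $U^{h^+_\alpha}\le U^{h_\alpha}\le U^{h^-_\alpha}$. So the distribution in
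which type $\alpha$ has mass $r_\alpha$ and age $U^{h_\alpha}(0)$ is good. Since
$c\le h_\alpha\le1$, its position function belongs to $\mathcal Y$. In particular
$\mathcal Y$ is not empty.

By \eqref{hazards} we may take $h_\alpha=w_\alpha\circ Y$ with $Y\in\mathcal Y$.
This defines a map of $\mathcal Y$ into itself, which is continuous by dominated
convergence. Schauder's theorem gives a fixed point $Y$. As in \S\ref{s:flow}, the
flow $Y(t-s)$ yields a stationary solution. By \eqref{distinguish}, the stationary
profiles obtained in the two phases are different.

For the particle system, attach to particle $i$ of type $\alpha$ the processes
$U_i^\pm=U^{h^\pm_\alpha}$ built from $\cN_i$. Start its age at $U^-_i(0)$, and
order the particles by these ages. This random initial order is independent of the
points at positive times. Let $\Omega_t$ be the event that, for at least
$\frac{29}{30}N$ particles, both $U_i^+(t-)$ and $U_i^-(t-)$ lie in the interval of
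their type. By independence, Lemma~\ref{l:sandwich}(i) and Hoeffding's inequality,
$\Omega_t$ fails with probability at most $e^{-2N/60^2}=e^{-N/1800}$.

Only points with $\xi\le1$ can cause a reset, and they arrive at total rate $N$.
Put $t_N=e^{N/2000}$. Outside an event of probability at most
$(Nt_N+1)e^{-N/1800}\to0$, the event $\Omega_t$ holds at $t_N$ and at the times of
all such points in $(0,t_N]$. In that case the ages stay between $U^+_i$ and
$U^-_i$, by induction over these points. Indeed, if this is so just before a point,
the empirical distribution of type and age is good. Then \eqref{hazards} holds for
its position function, and Lemma~\ref{l:sandwich}(ii) applies.

Thus the empirical distribution at time $t_N$ is good with probability tending
to~$1$. By \eqref{distinguish}, the laws at time $t_N$ of the processes started in
the two phases have total variation distance tending to $1$. By convexity and the
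triangle inequality this distance is at most $2d_N(t_N)$.
\end{prf}

\appendix
\section{Construction of the stationary profile.}\label{s:app}

Let $\mathcal K$ be the set of non-decreasing functions $g:(0,\infty)\to[0,1]$,
identified when equal almost everywhere. It is a convex subset of
$L^1(e^{-\tau}d\tau)$, and it is compact by Helly's theorem. For
$g\in\mathcal K$ put
\[
h_g(a)=\Bigl(\int_0^\infty\frac{a\,e^{-a\tau}}{f(g(\tau))}\,d\tau\Bigr)^{-1}
\in[f_-,f_+],\qquad
m_g=\frac{h_g}{\int h_g\,d\lambda},\qquad
\Gamma_\lambda(g)=F^{-1}\circ\Lambda_{m_g}\in\mathcal K .
\]
If $g_N\to g$ in $\mathcal K$, then by dominated convergence the continuous
functions $h_{g_N}$ converge to $h_g$, locally uniformly on $A$. If in addition
$\lambda_N\to\lambda$ weakly, it follows that
\begin{equation}\label{joint}
\Gamma_{\lambda_N}(g_N)\to\Gamma_\lambda(g)\quad
\text{pointwise, and hence in }\mathcal K .
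\end{equation}

\begin{prp}\label{p:exist}
The map $\Gamma_\lambda$ has a fixed point. For every fixed point $g$, the function
$\rho_m$ with $m=m_g$ is a profile. \fin
\end{prp}
\begin{prf}
A fixed point exists by \eqref{joint} and Schauder's theorem. It satisfies
$g=\sigma_m^{-1}$. By \eqref{rhom} we have $\int\rho_m\,d\lambda=1$ for each $y$,
and by \eqref{change},
\[
\int_0^1\rho_m(a,y)\,dy=m(a)\int_0^\infty\frac{a\,e^{-a\tau}}{f(g(\tau))}\,d\tau
=\Bigl(\int h_g\,d\lambda\Bigr)^{-1}.
\]
This does not depend on $a$, and its $\lambda$-integral is $1$. Hence it equals $1$.
\end{prf}

The next proposition uses Theorem~\ref{t:fluid}(i), and is needed only for
Theorem~\ref{t:particle}.

\begin{prp}\label{p:cont}
If the measures $\lambda_N$ satisfy \eqref{mean} and converge weakly to $\lambda$,
then $\mu^*_{\lambda_N}\to\mu^*_\lambda$ weakly. \fin
\end{prp}
\begin{prf}
By Fatou's lemma $\lambda$ satisfies \eqref{mean}. Let $g_N$ be a fixed point of
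$\Gamma_{\lambda_N}$. Every subsequence has a further subsequence along which $g_N$
converges in $\mathcal K$, and by \eqref{joint} the limit $g$ is a fixed point of
$\Gamma_\lambda$. By Theorem~\ref{t:fluid}(i), the preceding proof and
\eqref{change}, every bounded continuous $\chi$ satisfies
\[
\int\chi\,d\mu^*_{\lambda_N}=\int_A\Bigl(h_{g_N}(a)\int_0^\infty
\chi(a,g_N(\tau))\,\frac{a\,e^{-a\tau}}{f(g_N(\tau))}\,d\tau\Bigr)\lambda_N(da),
\]
and likewise for $\lambda$ and $g$. The functions of $a$ in parentheses are
continuous and uniformly bounded, and they converge locally uniformly along the
subsequence. Hence the integrals converge to $\int\chi\,d\mu^*_\lambda$.
\end{prf}

\end{document}
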